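\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{A converse to Cartan's Theorem B for vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Cartan's Theorem B asserts that on a Stein manifold $X$ every coherent
analytic sheaf has zero cohomology in all positive degrees. This property
characterizes Stein manifolds (see \cite{Se}). In the language of
A. Andreotti and H. Grauert \cite{A-G}, a cohomologically $1$-complete manifold
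is $1$-complete. The proof applies the hypothesis to ideal sheaves of discrete
sets, and these are not locally free when $\dim X\geq 2$.

The $\bar\partial$ method, on the other hand, deals with vector bundles, and its
applications often need very few of them. For instance M. Col\c toiu \cite{C}
proves Hartogs' theorem on cohomologically $(n-1)$-complete spaces by applying
the hypothesis to a single sheaf, the direct image of the canonical bundle of a
resolution. One is led to ask whether completeness itself can be recovered from
vector bundles alone. The question goes back to J.-P. Serre \cite{Se}, who raised
it in 1953 for the bundles $\Omega^p_X$. For surfaces and algebraic threefolds see
Th. Peternell \cite{P}, N. Mohan Kumar \cite{MK} and J. Zhang \cite{Z}.

One cannot simply resolve the ideal sheaves by vector bundles: C. Voisin
\cite{Vo} showed that in dimension $\geq 3$ even the ideal of a point may have no
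locally free resolution. The classical criteria of H. Laufer \cite{La} and
Y.-T. Siu \cite{Si1} use only the structure sheaf, but they assume that $X$ has
many holomorphic functions. They were extended by V. V\^aj\^aitu \cite{Va}, whose
result reads as follows for manifolds:

\begin{theorem}\label{spread}
Let $X$ be an $n$-dimensional complex manifold such that $H^q(X,\cO)$ is finite
dimensional for $1\leq q\leq n-1$. Assume that every point of $X$ is isolated in
a fibre of some holomorphic map $X\to\bC^N$. Then $X$ is Stein.
\end{theorem}

We will prove criteria in which no function, section, metric or exhaustion is
given in advance. Call a holomorphic bundle $E$ on $X$ \emph{acyclic} if
$H^q(X,E)=0$ for all $q\geq 1$. The \emph{tensor bundles} of $X$ are the bundles
$T_X^{\otimes i}\otimes (T_X^*)^{\otimes j}$, $i,j\geq 0$. A \emph{Hilbert bundle}
is a holomorphic vector bundle whose fibre is a Hilbert space, of finite or
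infinite dimension. All other bundles have finite rank.

\begin{theorem}\label{main}
Let $X$ be a connected complex manifold.

{\rm (i)} $X$ is Stein if and only if every Hilbert bundle on $X$ is acyclic.

{\rm (ii)} Assume that $\pi_1(X)$ is finitely generated. Then $X$ is Stein if and
only if every holomorphic vector bundle on $X$ is acyclic and generated by its
global sections.

{\rm (iii)} Assume that $\pi_1(X)$ is finitely generated and has no non-abelian
free subgroup (for example, that $X$ is simply connected). Then $X$ is Stein if
and only if its tensor bundles are acyclic.
\end{theorem}

Thus a simply connected manifold is Stein as soon as the $\bar\partial$ equation
is solvable, in positive degrees, for forms with tensor coefficients. In (i) the
proof uses, besides the tensor bundles, only the first cohomology group of one
flat Hilbert bundle. All three statements follow from a description of what can
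go wrong. Namely one has:

\begin{theorem}\label{structure}
Let $X$ be a connected complex manifold whose tensor bundles are acyclic, and
assume that $X$ is not Stein. Then there are a connected closed submanifold
$Y\subset X$ with $\cO(Y)=\bC$ and a finite dimensional complex representation
$\rho$ of $\pi_1(X)$ such that $\rho(\pi_1(Y))$ is infinite. If $\pi_1(X)$ is
finitely generated, then $\rho(\pi_1(Y))$ is not virtually solvable.
\end{theorem}

For coherent sheaves the vanishing of $H^1$ already implies that $X$ is Stein.
J. Leiterer \cite{Le2} proved that a domain $D$ in a Stein manifold is Stein if
$H^1(D,\cO)=0$ and all topologically trivial holomorphic vector bundles on $D$
are trivial. Our last result shows that this fails for Riemann domains, and that
the higher degrees cannot be omitted in (ii) and (iii).

\begin{theorem}\label{example}
There is a simply connected Riemann domain $X$ over $\bC^6$ which is not Stein,
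although $H^1(X,\cO)=0$ and every holomorphic vector bundle on $X$ is trivial.
\end{theorem}

We do not know whether the acyclicity of all bundles of finite rank suffices for
an arbitrary fundamental group. Also, our proof uses tensor bundles other than
the $\Omega_X^p$. It answers Serre's question in its original form
(affirmatively) only for parallelizable manifolds with $\pi_1(X)$ as in (iii).

The starting point is that the hypothesis provides a holomorphic connection, whose
curvature and its derivatives are then global sections of tensor bundles. The
study of their level sets is \'E. Cartan's equivalence method. The continuation
of local Killing fields along paths, which underlies Lemma \ref{foliation}, is due
to K. Nomizu \cite{N}; see also M. Gromov \cite{Gro} and, in the holomorphic
setting, S. Dumitrescu \cite{D}. The use of Koszul complexes in Steinness
criteria is classical.

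\section{Proof of the results}

Manifolds are Hausdorff and have countable topology. Modules over algebraic groups
are rational and finite dimensional. A \emph{tensor module} of a vector space $U$
is a finite direct sum of spaces $U^{\otimes i}\otimes (U^*)^{\otimes j}$. Recall
that every module over a closed subgroup of $GL(U)$ is a subquotient of a tensor
module of $U$. We also need the following result of \cite{B-H-M}:

\begin{theorem}\label{observable}
Let $G$ be a linear algebraic group and $J$ the stabilizer of a vector in a
$G$-module. Then every $J$-module embeds in a $G$-module. Dually, it is a quotient
of a $G$-module.
\end{theorem}

We begin with a remark on manifolds without holomorphic functions.

\begin{lemma}\label{betti}
If $Y$ is a connected complex manifold with $\cO(Y)=\bC$ and $H^1(Y,\cO)=0$, then
$H_1(Y,\bZ)$ is a torsion group.
\end{lemma}

\begin{proof}
The operator $\bar\partial$ is a continuous bijection from $C^\infty(Y)/\bC$ onto
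the space of $\bar\partial$-closed $(0,1)$-forms, hence an isomorphism of
Fr\'echet spaces. Fix a non-empty domain $D_0\Subset Y$. There is then a compact
set $K$ such that every $v\in C^\infty(Y)$ with $\bar\partial v=0$ near $K$ is
constant on $D_0$. Choose a domain $D\Subset Y$ containing $K\cup\overline{D}_0$.
Multiplying by a cut-off function, we see that every $u\in\cO(D)$ is constant.

Suppose that $H^1(Y,\bQ)\neq0$. Since $H^1(Y,\cO)=0$, a non-zero rational class is
represented by a closed holomorphic $1$-form $\sigma\neq 0$. The image of
$H_1(D,\bZ)$ in $H_1(Y,\bZ)$ is finitely generated, so the periods of $\sigma$ on
$D$ lie in $N^{-1}\bZ$ for some $N$. Then $\exp(2\pi iN\int\sigma)$ is a
non-constant holomorphic function on $D$, a contradiction.
\end{proof}

Until the end of the proof of Theorem \ref{structure}, $X$ is a connected manifold
of dimension $n\geq1$ with acyclic tensor bundles. Put $V=\bC^n$ and $G=GL(V)$,
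with Lie algebra $\fg$, and let $\pi:P\to X$ be the holomorphic frame bundle. For
a $G$-module $W$ the bundle $E(W)=P\times_GW$ is a direct summand of a finite sum
of tensor bundles, so it is acyclic. Its sections are the holomorphic maps
$\Phi:P\to W$ with $\Phi(pg)=g^{-1}\Phi(p)$. We call these maps \emph{tensors}.
Their components form a $G$-stable algebra $R\subset\cO(P)$, and any finitely many
elements of $R$ are components of one tensor.

The obstruction to a holomorphic connection on $T_X$ lies in
$H^1(X,\Omega^1_X\otimes\mathrm{End}\,T_X)$ by \cite{At}, and this group is zero.
Fix such a connection. Together with the tautological $V$-valued $1$-form it gives
an equivariant trivialization $T_P\simeq P\times\fm$, where $\fm=V\oplus\fg$. Let
$\xi_a$ be the constant vector field corresponding to $a\in\fm$. For $a\in\fg$ it
is the fundamental field of the action of $G$. If $\Phi$ is a tensor with values in
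$W$, then $D\Phi=(a\mapsto\xi_a\Phi)$ is a tensor with values in $\fm^*\otimes W$.
The bracket $[\xi_a,\xi_b]$ corresponds to a function $c(a,b):P\to\fm$, and $c$ is
a tensor as well. So, if $\xi_1,\xi_2,\dots$ correspond to a basis of $\fm$, we have
\begin{equation}\label{closed}
\xi_iR\subset R,\qquad [\xi_i,\xi_j]=\sum_kc_{ij}^k\,\xi_k,\qquad c_{ij}^k\in R .
\end{equation}
For $p\in P$ put
$$
\cF_p=\bigcap_{f\in R}\ker df(p),\qquad
J_p=\{g\in G:\ f(pg)=f(p)\text{ for all }f\in R\}.
$$
The group $J_p$ is the intersection of the stabilizers of all the vectors
$\Phi(p)$. It is algebraic, with Lie algebra $\cF_p\cap\fg$.

\begin{lemma}\label{foliation}
The spaces $\cF_p$ form an integrable, $G$-invariant holomorphic subbundle
$\cF\subset T_P$. The formula $\nabla_{\xi_a}\eta=[\xi_a,\eta]$ defines a flat
connection on $\cF$, which descends to the bundle $\cK=\cF/G$ on $X$.
\end{lemma}

\begin{proof}
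Let $r$ be the maximum of the codimension of $\cF_p$. Let $I\subset R$ be the
ideal generated by the $r\times r$ determinants $\det(\xi_{i_\mu}f_\nu)$, with
$f_\nu\in R$ (if $r=0$, put $I=R$). The identity
$$
\xi_j\xi_if=\xi_i(\xi_jf)+\sum_k c_{ji}^k\,\xi_kf
$$
and \eqref{closed} show that $\xi_jI\subset I$. If all elements of $I$ vanished at
some point, they would therefore vanish there to infinite order, hence on all of
$P$. This contradicts the choice of $r$. So $\cF_p$ has codimension $r$ for every
$p$. Locally $\cF$ is the kernel of $d\Phi$ for a tensor $\Phi$ of constant rank
$r$, so it is an integrable subbundle. It is $G$-invariant because $R$ is.

If $\eta$ is a local section of $\cF$ and $f\in R$, then
$[\xi_i,\eta]f=\xi_i(\eta f)-\eta(\xi_if)=0$. Thus $\nabla$ is a connection on
$\cF$. By the Jacobi identity its curvature on $(\xi_i,\xi_j)$ sends $\eta$ to
$$
\Big[\sum_kc_{ij}^k\xi_k,\eta\Big]-\sum_kc_{ij}^k[\xi_k,\eta]
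=-\sum_k\eta(c_{ij}^k)\,\xi_k=0 .
$$
Finally $\nabla$ is $G$-invariant, and $G$-invariant sections of $\cF$ are parallel
along the fibres of $\pi$, since they commute with $\xi_a$ for $a\in\fg$. Hence
$\nabla$ descends to $\cK$.
\end{proof}

All tensors are constant on the leaves of $\cF$. Since $G$ permutes the leaves,
the projections to $X$ of two leaves are equal or disjoint. We now select one of
these projections.

\begin{lemma}\label{leaf}
Let $p\in P$ be a point where $\dim J_p$ is maximal, and $L$ the leaf through $p$.
Put $J=J_p$, $Y=\pi(L)$ and $Q=LJ$.

{\rm (a)} $Y$ is a connected closed submanifold of $X$. There is a tensor $s$ whose
zero set contains $Y$ as an open and closed subset, and whose components generate
the ideal of $Y$ near $Y$.

{\rm (b)} $Q\to Y$ is a principal $J$-bundle, $T_Q=\cF|_Q$, and all tensors are
constant on $Q$. Moreover $J$ is the stabilizer of a vector in a $G$-module.
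\end{lemma}

\begin{proof}
Say that a tensor $\Phi$ is \emph{adapted} to $q\in P$ if $d\Phi$ has rank $r$ at
$q$ and the stabilizer of $\Phi(q)$ is $J_q$. Adapted tensors exist by the
descending chain condition for closed subgroups of $G$. Adding further summands
keeps a tensor adapted. A tensor adapted to $q$ is adapted to all points of $qG$
and of the leaf through $q$.

Let $\Phi:P\to W$ be adapted to $q$, and let $w=\Phi(q)$. Choose an equivariant
polynomial map $\psi:W\to W'$ whose components generate the ideal of the orbit
closure $\overline{Gw}$, and put $s=\psi\circ\Phi$. This is a tensor. We claim:

\smallskip
$(*)$ \emph{Near $\pi(q)$ the zero scheme of $s$ is smooth, and it is contained in
the projection of the leaf through $q$.}
\smallskip

Indeed, near $q$ the map $\Phi$ is a submersion onto a germ of submanifold
$M\subset W$, and its fibres are plaques of $\cF$. By equivariance $M$ contains the
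germ of $Gw$ at $w$. This germ is smooth and coincides with the germ of
$\overline{Gw}$. So the zero scheme of $s$ in $P$ is, near $q$, the inverse image of
a submanifold of $M$ under a submersion, and is smooth. If $q'$ is a point of it
close to $q$, then $\Phi(q')=g^{-1}w$ with $g$ close to $1$. Hence $q'g^{-1}$ lies
in the plaque through $q$. This proves $(*)$.

Now take $\Phi$ adapted to $p$, with the corresponding $w$ and $s$. Then $s$
vanishes on $Y$. Applying $(*)$ at the points of $L$, we see that $Y$ is open in the
zero scheme of $s$, and that this scheme is smooth along $Y$.

To see that $Y$ is closed, let $\pi(p')\in\overline Y$, and take $\Phi'$ adapted to
both $p$ and $p'$. On $\pi^{-1}(Y)=LG$ the values of $\Phi'$ lie in the orbit
$G\Phi'(p)$, so $\Phi'(p')$ lies in the closure of this orbit. The orbits in its
boundary have smaller dimension, whereas $\dim J_{p'}\leq\dim J_p$. Therefore
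$\Phi'(p')\in G\Phi'(p)$. The tensor $s'$ associated with $\Phi'$ and this orbit
vanishes on $Y$. By $(*)$ at $p'$, the set $Y$ meets the projection of the leaf
through $p'$. So it equals this projection, and $\pi(p')\in Y$. This proves (a).

The equivariant map $\Phi:\pi^{-1}(Y)\to Gw\simeq G/J$ defines a reduction of
$P|_Y$ to $J$, namely its fibre over $w$. This fibre is $LJ=Q$. By the definition of
$J$, all tensors are constant on $Q$. In particular $d\Phi$ has rank $r$ along $Q$.
As $Q$ is a union of leaves contained in $\Phi^{-1}(w)$, we get $T_Q=\cF|_Q$.
\end{proof}

For a $J$-module $U$ put $E_Y(U)=Q\times_JU$. Its sections are the
$J$-equivariant holomorphic maps $Q\to U$. If $W$ is a $G$-module, then
$E(W)|_Y=E_Y(W)$. The next lemma transfers the hypothesis from $X$ to $Y$.

\begin{lemma}\label{acyclic}
For every $J$-module $U$ the bundle $E_Y(U)$ is acyclic, and each of its sections is
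a constant map $Q\to U$. For every $G$-module $W$, all sections of $E(W)|_Y$ extend
to $X$.
\end{lemma}

\begin{proof}
Let $s:P\to W'$ be the tensor of Lemma \ref{leaf}, and $K^\bullet$ its Koszul
complex on $X$, with $K^{-i}=\Lambda^iE(W')^*$. Let $W$ be a $G$-module. The terms
of $K^\bullet\otimes E(W)$ are acyclic and lie in degrees $\leq0$. So its
hypercohomology vanishes in positive degrees, and in degree $0$ it is a quotient of
$H^0(X,E(W))$.

The cohomology sheaves of this complex are supported on the zero set of $s$, in
which $Y$ is open and closed. Hence the hypercohomology $\mathbb H^\bullet$ over a
neighbourhood of $Y$ containing no other zero of $s$ is a direct summand of the
hypercohomology over $X$. Thus
\begin{equation}\label{hyper}
\mathbb H^j=0\ \text{ for }j>0,\qquad H^0(X,E(W))\to\mathbb H^0\ \text{ is onto.}
\end{equation}

Near a point of $Y$, in suitable coordinates and a suitable frame, we have
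$s=(z_1,\dots,z_e,0,\dots,0)$. It follows that near $Y$ the cohomology sheaf of
$K^\bullet$ in degree $-i$ is the $i$-th exterior power of the vector bundle
$\ker(ds:E(W')^*|_Y\to T_X^*|_Y)$. The map $ds$ is given by the tensor $Ds$, which is
constant on $Q$. So this kernel is $E_Y(U_0)$ for a $J$-module $U_0$, and we have a
spectral sequence
$$
E_2^{a,-i}=H^a\big(Y,E_Y(\Lambda^iU_0\otimes W)\big)\ \Longrightarrow\
\mathbb H^{a-i},\qquad i\geq0 .
$$

Let $d\geq 0$ be the largest integer such that $H^d(Y,E_Y(U))\neq0$ for some
$J$-module $U$. No differential arrives at $E^{d,0}$, and those leaving it land in
zero groups. So $H^d(Y,E_Y(W))$ is a quotient of $\mathbb H^d$. If $d>0$, then
\eqref{hyper} gives $H^d(Y,E_Y(W))=0$ for all $G$-modules $W$. But the functor
$U\mapsto H^d(Y,E_Y(U))$ is right exact by the choice of $d$, and every $U$ is a
quotient of some $W$ by Theorem \ref{observable}. This is a contradiction.

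Hence $d=0$, which is the first assertion. Moreover $\mathbb H^0=H^0(Y,E_Y(W))$, so
\eqref{hyper} gives the last one. Finally, embed a given $J$-module $U$ in a
$G$-module $W$. A section of $E_Y(U)$ then extends to a tensor, so it is constant on
$Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $Y$, $Q$, $J$ be as in Lemma \ref{leaf}, and let $\rho$ be the monodromy
representation of the flat bundle $\cK$. Lemma \ref{acyclic} gives $\cO(Y)=\bC$ and
$H^1(Y,\cO)=0$.

\smallskip
\emph{Step 1: $\dim Y>0$.} Suppose that $Y$ is a point. Then every vector of $V$ is
the value at $p$ of a section of $E_Y(V)$. These sections are constant on $Q=pJ$, so
$J=\{1\}$. Hence $\cF_p=T_pQ=0$, and so $\cF=0$.

Consequently all the groups $J_q$ are finite, and Lemmas \ref{leaf} and
\ref{acyclic} apply to every point $x\in X$, with $Y=\{x\}$. They give a section $s$
of a bundle $E(W')$ which generates the maximal ideal at $x$, and they show that the
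fibre of $E(W')^*$ at $x$ is spanned by global sections $\sigma$. The functions
$\langle\sigma,s\rangle\in\cO(X)$ then generate the maximal ideal at $x$. By Theorem
\ref{spread}, $X$ is Stein, contrary to the assumption.

\smallskip
\emph{Step 2: the flat structure on $Y$.} The subspace $\cF_q\subset\fm$ is
determined by the values at $q$ of the tensors $D\Phi$. So it is the same
$J$-submodule $\ff\subset\fm$ for all $q\in Q$. The fields $\xi_a$, $a\in\ff$, span
$T_Q$, and $c$ is constant on $Q$. Hence $\ff$ is a Lie algebra with bracket $c$. It
contains the Lie algebra $\fj$ of $J$, and $\dim\ff/\fj=\dim Y>0$.

We have $\cK|_Y=E_Y(\ff)$. On maps $\varphi:Q\to\ff$ the connection is
$$
\nabla_{\xi_a}\varphi=\xi_a\varphi+c(a,\varphi),\qquad a\in\ff .
$$
Identify the fibre of $\cK$ at $\pi(p)$ with $\ff$ by means of $p$, and put
$\Gamma=\rho(\pi_1(Y))\subset GL(\ff)$.

Let $U$ be a tensor module of $\ff$. A $\Gamma$-invariant vector $u\in U$ defines a
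parallel section of $E_Y(U)$, which by Lemma \ref{acyclic} is the constant map $u$.
By the formula for $\nabla$, the vector $u$ is therefore annihilated by
$\mathrm{ad}\,\ff$.

\smallskip
\emph{Step 3: $\Gamma$ is infinite.} Suppose that $\Gamma$ is finite. Then there are
$\dim\ff$ algebraically independent $\Gamma$-invariant polynomials on $\ff$. By Step 2
they are annihilated by the linear vector fields $b\mapsto c(a,b)$. So these fields
vanish, that is, $\ff$ is abelian.

Let $J^\circ$ be the identity component of $J$, and $Y_1=Q/J^\circ$. This is a finite
covering of $Y$, and the direct image of its structure sheaf is
$E_Y(\bC[J/J^\circ])$. Lemma \ref{acyclic} gives $\cO(Y_1)=\bC$ and $H^1(Y_1,\cO)=0$.
In particular $Y_1$ is connected, and $H^1(Y_1,\bC)=0$ by Lemma \ref{betti}.

Choose a non-zero linear form $\lambda$ on $\ff$ which vanishes on $\fj$. The $1$-form
$\sigma$ on $Q$ defined by $\sigma(\xi_a)=\lambda(a)$ is closed, since $\ff$ is
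abelian. It vanishes on the orbits of $J^\circ$, so it descends to a non-zero closed
holomorphic form on $Y_1$. This form is exact, which contradicts $\cO(Y_1)=\bC$.

\smallskip
\emph{Step 4: the finitely generated case.} Assume that $\pi_1(X)$ is finitely
generated. Then the matrices of $\rho$ have their entries in a finitely generated
field $k$. The eigenvalues of the elements of $\Gamma$ on a tensor module $U$ of $\ff$
have degree at most $\dim U$ over $k$. The algebraic closure of $\bQ$ in $k$ is a
number field, so we obtain:

\smallskip
$(**)$ \emph{For each $U$, only finitely many of these eigenvalues are roots of
unity.}
\smallskip

Let $S\subset U$ be a $\Gamma$-stable subspace of dimension $e$. By Lemma \ref{betti},
$\Gamma$ acts on the line $\Lambda^eS\subset U^{\otimes e}$ by roots of unity. By $(**)$
it acts trivially on some tensor power of this line. The corresponding parallel
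section is constant on $Q$, and it determines the flat subbundle of $E_Y(U)$ defined by
$S$. So this subbundle lifts to the constant subbundle $Q\times S$. In other words $S$
is $J$-stable and the subbundle is $E_Y(S)$.

Let $M$ be the Zariski closure of $\Gamma$. Every $M$-module is a subquotient of some
$U$. So the flat bundle on $Y$ defined by an $M$-module is always of the form
$E_Y(U')$, for a $J$-module $U'$. We apply this to the regular representation of
$M/M^\circ$. By Lemma \ref{acyclic}, the connected finite covering $Y_2\to Y$ with
group $M/M^\circ$ satisfies $H^1(Y_2,\cO)=0$. The algebra $\cO(Y_2)$ is finite
dimensional, so it equals $\bC$. By Lemma \ref{betti}, the group
$\Gamma^\circ=\Gamma\cap M^\circ$, which is a quotient of $\pi_1(Y_2)$, has torsion
abelianization.

Suppose that $\Gamma$ is virtually solvable. Then $M^\circ$ is solvable, and it is
non-trivial by Step 3. So there is a surjective algebraic homomorphism $\chi$ from
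$M^\circ$ onto $\bC$ or $\bC^*$. As $\Gamma^\circ$ is Zariski dense in $M^\circ$, the
torsion group $\chi(\Gamma^\circ)$ is infinite. Hence $\chi$ is a character which takes
infinitely many roots of unity as values on $\Gamma^\circ$. But $\chi$ is a subquotient
of a tensor module of $\ff$, and this contradicts $(**)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
On a Stein manifold all the listed conditions hold, by Cartan's Theorems A and B and
the version of Theorem B for Banach bundles \cite{Bu}, \cite{Le1}. Conversely, each
of the conditions implies that the tensor bundles are acyclic. Assume that $X$ is not
Stein, and let $Y$ and $\rho$ be given by Theorem \ref{structure}. Put $\Pi=\pi_1(X)$.

\smallskip
(iii) By Tits' theorem \cite{T}, a complex linear group which is not virtually
solvable contains a non-abelian free subgroup. Such a subgroup of $\rho(\Pi)$ lifts to
$\Pi$, contrary to the hypothesis.

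\smallskip
(ii) By Malcev's theorem \cite{Ma}, the finitely generated linear group $\rho(\Pi)$ is
residually finite. So $\pi_1(Y)$ has non-trivial image in some finite quotient of
$\Pi$. Let $\nu:X'\to X$ be the corresponding Galois covering. A component $Y'$ of
$\nu^{-1}(Y)$ has degree at least $2$ over $Y$. Every holomorphic function on $Y'$ is
integral over $\cO(Y)=\bC$, hence constant. So $\cO(X')$ does not separate the points
of the fibres over $Y$. This means that the vector bundle $\nu_*\cO_{X'}$ is not
generated by its global sections, contrary to the hypothesis.

\smallskip
(i) Choose generators $\gamma_1,\gamma_2,\dots$ of the countable group $\Pi$. Let
$w(\gamma)$ be the least value of $4^{i_1+\dots+i_k}$ over all expressions
$\gamma=\gamma_{i_1}^{\pm1}\cdots\gamma_{i_k}^{\pm1}$. Then
$$
w(\gamma\delta)\leq w(\gamma)w(\delta),\qquad
\sum_{\gamma}w(\gamma)^{-1}\leq\sum_{k\geq0}(2/3)^k<\infty .
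$$
Let $\cH$ be the Hilbert space of functions $a:\Pi\to\bC$ with
$\sum|a(\gamma)|^2w(\gamma)<\infty$. The group $\Pi$ acts on $\cH$ by left translations,
which are bounded operators. The inclusion $\cH\subset\ell^1(\Pi)$ is continuous, so
$\varepsilon(a)=\sum a(\gamma)$ is a continuous invariant linear form. The sequence
$$
0\to\ker\varepsilon\to\cH\to\bC\to0
$$
defines a locally split exact sequence of flat Hilbert bundles on $X$.

The first of these bundles has $H^1=0$, so the section $1$ lifts. We get an
equivariant holomorphic map $\varphi:\widetilde X\to\cH$ on the universal covering,
with $\varepsilon\circ\varphi=1$. Put $u(z)=\varphi(z)(1)$, so that
$\varphi(z)(\gamma)=u(\gamma^{-1}z)$. The Poincar\'e series
$$
p_k(z)=\sum_{\gamma\in\Pi}u(\gamma z)^k,\qquad k\geq1,
$$
are continuous polynomials in $\varphi(z)\in\ell^1(\Pi)$. So they are holomorphic
functions on $X$, and they are constant on $Y$.

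The power sums of a summable sequence $(a_j)$ determine its non-zero terms, since
these are the inverses of the poles of $\sum_j ta_j/(1-ta_j)$. Therefore $u$ takes only
countably many values on the inverse image of $Y$, and it is constant on each of its
components. Since $p_1=1$, this constant is non-zero on some component $\widetilde Y$.
The series $\sum|u(\gamma z)|$ converges, so the stabilizer of $\widetilde Y$ in $\Pi$
is finite. This stabilizer is conjugate to the image of $\pi_1(Y)$. Hence
$\rho(\pi_1(Y))$ is finite, a contradiction.
\end{proof}

\section{An example}

We will use the following case of Siu's extension theorem \cite{Si2}:

\begin{theorem}\label{siu}
Let $D\subset\bC^m$ be a domain, and let $\Delta'\Subset\Delta$ be concentric polydiscs
in $\bC^N$, $N\geq3$. Then every locally free sheaf on
$D\times(\Delta\setminus\overline{\Delta'})$ extends to a reflexive coherent sheaf on
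$D\times\Delta$.
\end{theorem}

Moreover, if two reflexive sheaves are given on $D\times\Delta$, every isomorphism
between them over $D\times(\Delta\setminus\overline{\Delta'})$ extends uniquely. Indeed
the sheaf of homomorphisms between them is reflexive. On relatively compact Stein open
sets it is therefore the kernel of a map between free sheaves, and Hartogs' theorem
applies.

\begin{proof}[Proof of Theorem \ref{example}]
Write the points of $\bC^6$ as $(z,z')\in\bC^3\times\bC^3$, and let $|\cdot|$ be the
maximum norm. For integers $k\geq1$ put
\begin{gather*}
A_k=\{|z|=k,\ |z'|\leq k\},\qquad \Omega=\bC^6\setminus\bigcup_kA_k,\\
B_k=\{|z|<k+1,\ |z'|<k\},\qquad C_k=B_k\cap\{|z|>k\}.
\end{gather*}
The sets $C_k$ are pairwise disjoint and contained in $\Omega$. Let $X$ be obtained from
$\Omega$ by attaching a copy of $B_k$ along $C_k$, for every $k$. The boundary of $C_k$
in $B_k$ lies in $A_k$, so $X$ is Hausdorff.

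The natural map $\phi:X\to\bC^6$ is locally biholomorphic and not injective. It is
surjective, because $A_k\subset B_{k+1}$. The manifold $X$ is built by attaching
successively, along connected sets, the simply connected open sets
$$
\{|z|<1\},\qquad \{k-1<|z|<k+1,\ |z'|>k\},\qquad \{k<|z|<k+1\},\qquad B_k .
$$
So $X$ is simply connected.

By Hartogs' theorem in the variable $z'$, a holomorphic function on $\Omega$ extends
across each $A_k$ to an entire function. By the identity principle on each $B_k$ we get
$\cO(X)=\phi^*\cO(\bC^6)$. Thus $\cO(X)$ does not separate points, and $X$ is not Stein.

Let $E$ be a holomorphic vector bundle on $X$. Apply Theorem \ref{siu} to $E|_\Omega$,
with $D=\{k-1<|z|<k+1\}$ and the shell $\{k<|z'|<k+1\}$. By the remark following that
theorem, the extension agrees with $E$ over both components of $D\setminus\{|z|=k\}$.
Doing this for all $k$, we extend $E|_\Omega$ to a reflexive sheaf $\widetilde E$ on
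$\bC^6$.

The sheaves $E|_{B_k}$ and $\widetilde E|_{B_k}$ are identified over $C_k$, which is the
product of a shell in $z$ with a polydisc in $z'$. By the same remark the identification
extends to $B_k$. Hence $E\simeq\phi^*\widetilde E$. As $\phi$ is surjective,
$\widetilde E$ is locally free. It is trivial by the Oka--Grauert principle \cite{Gr},
and so is $E$.

Finally, a class in $H^1(X,\cO)$ defines an extension $0\to\cO\to E\to\cO\to0$. Since
$E$ is trivial, the surjection is given by two functions $\phi^*f_1$, $\phi^*f_2$ without
common zeros. As $\phi$ is surjective, $f_1$ and $f_2$ have no common zeros in $\bC^6$.
So $f_1g_1+f_2g_2=1$ for some entire functions $g_1,g_2$, and the extension splits.
\end{proof}

\end{document}
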